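\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Wall}{\mathrm{Wall}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\arraystretch}{1.35}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Stability intervals of cubic surface pairs]{Stability intervals of cubic surfaces with an anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallardo and Martinez-Garcia described all the GIT compactifications of the moduli space of cubic surfaces with a hyperplane section, starting from a computer enumeration of destabilizing families. We give a short proof by hand of their description of the walls, the stable pairs and the polystable pairs. The Hilbert--Mumford function is a convex combination of a term controlled by the surface and a term controlled by the curve. Two elementary local inequalities bound these terms and determine the whole stability interval of each pair at once.
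\end{abstract}

\maketitle

\section{Introduction}

The invariant theory of cubic surfaces goes back to the nineteenth century \cite{Hil93}. In \cite{GMG19}, Gallardo and Martinez-Garcia extended it to pairs $(S,D)$, where $S\subset\PP^3$ is a cubic surface and $D\in|-K_S|$. Their quotients were later identified with K-moduli spaces of log del Pezzo pairs, first for small coefficients \cite{GMGS18} and then in general \cite{MPZ24}. Both works refer to \cite{GMG19} for the list of pairs that occur. The purpose of this article is to obtain that list by a simpler argument.

The group $G=\SL(4,\CC)$ acts on the space $\mathcal H=\PP^{19}\times\PP^3$ of cubic forms $F$ and linear forms $\ell$. For $t\in\mathbb Q$, let $\overline{M(t)}$ be the Proj of the ring of invariants of bidegrees $(m,mt)$. A pair is \emph{$t$-semistable} if some such invariant with $m>0$ does not vanish on it. It is \emph{$t$-stable} if moreover its stabilizer is finite and its orbit is a fibre of the map to $\overline{M(t)}$. The stable orbits form an open subset $M(t)$.

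For a quasi-homogeneous surface singularity $T$, let $w(T)$ be the sum of the weights for which its equation has degree one. Thus
$$w(\bA_k)=1+\tfrac1{k+1},\qquad w(\bD_k)=1+\tfrac1{2k-2},\qquad w(\bE_6)=\tfrac{13}{12},\qquad w(\widetilde\bE_6)=1.$$
As in \cite{GMG19}, put $\Wall(T)=4/w(T)-3$.

\begin{theorem}[{\cite[Lemma 1.1 and Theorem 1.2]{GMG19}}]\label{thm:walls}
The quotient $\overline{M(t)}$ is non-empty exactly when $0\leq t\leq1$, and it has stable points exactly when $0<t<1$. The walls are
\begin{gather*}
\Wall(\bA_2)=0,\quad \Wall(\bA_3)=\tfrac15,\quad \Wall(\bA_4)=\tfrac13,\quad \Wall(\bA_5)=\Wall(\bD_4)=\tfrac37,\\
\Wall(\bD_5)=\tfrac59,\quad \Wall(\bE_6)=\tfrac9{13},\quad \Wall(\widetilde\bE_6)=1.
\end{gather*}
The seven walls and six chambers give $13$ pairwise non-isomorphic varieties. For each type $T$ displayed, some pair $(S,D)$ with a point $p\in S$ of type $T$ is strictly semistable at $\Wall(T)$ and unstable for all smaller $t$, with $p\notin D$ unless $T=\bA_2$.
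\end{theorem}

This is a consequence of the classification of stable and polystable pairs, Theorems \ref{thm:stable} and \ref{thm:boundary} below. The only earlier proof of that classification known to us is the original one. It runs the algorithm of \cite{GMG18} on a computer to list candidate walls, one-parameter subgroups and maximal non-stable sets of monomials. These sets are then translated into geometry and compared across eleven ranges of $t$.

We need none of these lists. A one-parameter subgroup assigns weights to the coordinates at some point $p\in\PP^3$, and its Hilbert--Mumford function is a convex combination of its values at $t=0$ and $t=1$. The first value is bounded in terms of the germ of $S$ at $p$, and the second in terms of the germ of $D$. Each bound can be proved in the coordinates that suit it, and together they give semistability for all $t$ simultaneously. For the converse, six $\CC^*$-actions are each used twice. An action gives the lower end of a stability interval, and its inverse gives the upper end of another.

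\subsection*{Notation used, structure of the article and acknowledgements}
We work over $\CC$ and $t$ is always rational. We write $S=\{F=0\}$, $H=\{\ell=0\}$ and $D=S\cap H$, and denote a point of $\mathcal H$ by $(S,D)$ or $(F,\ell)$. The word \emph{node} is reserved for curves. Results of \cite{GMG19} are numbered as in the arXiv version.

Section \ref{sec:class} states the classification and Section \ref{sec:GIT} sets up the numerical criterion. The two local inequalities are in Section \ref{sec:sing}. Section \ref{sec:pairs} describes the pairs responsible for the walls, and Section \ref{sec:proofs} proves the three theorems. Besides basic GIT \cite{MFK94}, the proofs use the projective classification of singular plane cubics and, to name the surface singularities, standard facts from \cite{AGV85}.

The classification and the boundary pairs are due to Gallardo and Martinez-Garcia, although no result of \cite{GMG18,GMG19} is used here. Stability was deduced from log canonical thresholds by Hacking \cite[\S10]{Hac04} and Kim--Lee \cite{KL04} for plane curves, and by Laza \cite[Theorem 2.5]{Laz09} for a plane curve with a line. We borrow from Laza the idea of computing an interval of stability, and Theorem \ref{thm:stable} has the same shape as his answer for a plane cubic with a line \cite[Example 2.6]{Laz09}. The direct analogue of his criterion gives nothing here, as $\big(\PP^3,\frac4{3+t}(S+tH)\big)$ is never log canonical for $t<1$. For a hypersurface without a divisor, Park \cite{Par25} replaces the threshold by the minimal exponent, which for an ADE point is $w(T)$. Our local inequalities are cases of known bounds for these invariants: see \cite[Proposition 2.1]{CDM24} for Lemma \ref{lem:surface} at a singular point, and \cite[Proposition 8.13]{Kol97} for Lemma \ref{lem:curve}. We prove both directly. Lemma \ref{lem:normal} rearranges part of the analysis of Bruce and Wall \cite{BW79}, and the use of class groups to distinguish quotients follows Hu and Keel \cite{HK00}.

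\section{Classification of stable orbits and boundary pairs}\label{sec:class}

Let $x,y,z,u$ be coordinates on $\PP^3$. Consider the seven pairs
$$P_0=(uxy+z^3,\ z)\qquad\text{and}\qquad P_T=(F_T,\ u),$$
with $F_T$ as in Table \ref{tab:models}. The surface of $P_0$ is the cubic with three $\bA_2$ points, and its divisor is the triangle formed by its three lines (cf.\ \cite[p.~255]{BW79}). For any pair $(S,D)$, we say that $D$ is \emph{of type $T^\vee$} if it fits the description in the last column of row $T$, where ``smooth point'' and ``$\bA_1$ point'' refer to $S$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|l|c|p{3.5cm}|}\hline
$T$ & $\Wall(T)$ & weights $v_T$ & $F_T$ & $\mathrm{Sing}\{F_T=0\}$ & $T^\vee$\\ \hline\hline
$\bA_3$ & $\frac15$ & $(\frac12,\frac12,\frac14)$ & $u(x^2+y^2)+xz^2$ & $\bA_3+2\bA_1$ & $2L+L'$, lines $L\neq L'$\\ \hline
$\bA_4$ & $\frac13$ & $(\frac35,\frac25,\frac15)$ & $uxy+xz^2+y^2z$ & $\bA_4+\bA_1$ & tacnode at an $\bA_1$ point\\ \hline
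$\bA_5$ & $\frac37$ & $(\frac23,\frac13,\frac16)$ & $uxy+xz^2+y^3$ & $\bA_5+\bA_1$ & cusp at an $\bA_1$ point\\ \hline
$\bD_4$ & $\frac37$ & $(\frac12,\frac13,\frac13)$ & $ux^2+y^3+z^3$ & $\bD_4$ & three distinct lines through a smooth point\\ \hline
$\bD_5$ & $\frac59$ & $(\frac12,\frac38,\frac14)$ & $ux^2+xz^2+y^2z$ & $\bD_5$ & tacnode at a smooth point\\ \hline
$\bE_6$ & $\frac9{13}$ & $(\frac12,\frac13,\frac14)$ & $ux^2+xz^2+y^3$ & $\bE_6$ & cusp at a smooth point\\ \hline
\end{tabular}
\medskip
\caption{If $x,y,z$ have the weights $v_T$ and $u$ has weight $0$, then $F_T$ is homogeneous of weight $1$. The entries of $v_T$ add up to $w(T)$.}\label{tab:models}
\end{table}

\begin{definition}
A pair $(S,D)$ is \emph{admissible} if $S$ has only isolated ADE singularities, and each singular point of $S$ on $D$ is either an $\bA_1$ point, or an $\bA_2$ point at which $D$ has a node. For such a pair, let $\alpha$ be the maximum of $0$ and the numbers $\Wall(T)$, where $T$ runs over the singularities of $S$. Let $\beta=\Wall(T)$ if $D$ is of type $T^\vee$, and let $\beta=1$ if $D$ is of none of these six types.
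\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 2.1]{GMG19}}]\label{thm:stable}
Let $t\in(0,1)$.
\begin{enumerate}[(i)]
\item A pair is $t$-semistable if and only if it is admissible and $\alpha\leq t\leq\beta$.
\item A pair is $t$-stable if and only if it is admissible, $D$ contains no $\bA_2$ point of $S$, and $\alpha<t<\beta$.
\end{enumerate}
\end{theorem}

Table \ref{tab:stable} spells out (ii) in the eleven cases distinguished in \cite{GMG19}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c|c|}\hline
$t$ & $S$ & $D$ at a smooth point of $S$ & $D$ at an $\bA_1$ point of $S$\\ \hline\hline
$(0,\frac15)$ & $\bA_2$ & double line & double line\\
$\frac15$ & $\bA_2$ & ordinary triple point & tacnode\\
$(\frac15,\frac13)$ & $\bA_3$ & ordinary triple point & tacnode\\
$\frac13$ & $\bA_3$ & ordinary triple point & cusp\\
$(\frac13,\frac37)$ & $\bA_4$ & ordinary triple point & cusp\\
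$\frac37$ & $\bA_4$ & tacnode & node\\
$(\frac37,\frac59)$ & $\bA_5,\bD_4$ & tacnode & node\\
$\frac59$ & $\bA_5,\bD_4$ & cusp & node\\
$(\frac59,\frac9{13})$ & $\bA_5,\bD_5$ & cusp & node\\
$\frac9{13}$ & $\bA_5,\bD_5$ & node & node\\
$(\frac9{13},1)$ & $\bE_6$ & node & node\\ \hline
\end{tabular}
\medskip
\caption{The worst singularities allowed by $t$-stability. In every row, $S$ is smooth or $\bA_1$ at each point of $D$.}\label{tab:stable}
\end{table}

\begin{remark}
For $t\in(\frac13,\frac37)$, item (v) of \cite[Theorem 2.1]{GMG19} requires $D$ to have normal crossings at the $\bA_1$ points of $S$. This is a misprint: the table and the proof given there allow a cusp, as we do. For example, $x(z^2+uy)+y^3+u^3=0$ has a single singular point, of type $\bA_1$, and the section $u=0$ has a cusp there. This pair is stable for $0<t<\frac37$.
\end{remark}

\begin{theorem}[{\cite[Theorem 2.2]{GMG19}}]\label{thm:boundary}
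Let $t\in(0,1)$. The strictly $t$-semistable orbits that are closed in the semistable locus are those of $P_0$ and of the $P_T$ with $\Wall(T)=t$. Hence $\overline{M(t)}\setminus M(t)$ has three points for $t=\frac37$, two for $t=\frac15,\frac13,\frac59,\frac9{13}$, and one otherwise. Up to projective equivalence, $P_T$ is the only $\CC^*$-invariant pair whose surface is normal and has a point of type $T$ outside the divisor.
\end{theorem}

\section{GIT set-up}\label{sec:GIT}

A \emph{weight} $v$ \emph{centred at} $p\in\PP^3$ is given by coordinates $x,y,z,u$ with $p=(0:0:0:1)$ and rational numbers $a,b,c\geq0$, not all zero and in no particular order. We give $x,y,z,u$ the weights $a,b,c,0$. For a form $Q$, let $v(Q)$ be the least weight of a monomial of $Q$. Set
$$W=a+b+c,\qquad d=v(F),\qquad e=v(\ell),\qquad f=F(x,y,z,1).$$
Subtracting $W/4$ from the four weights and clearing denominators gives a non-trivial one-parameter subgroup of $G$, and every such subgroup arises in this way. Its Hilbert--Mumford function is a positive multiple of $(d-\frac34W)+t(e-\frac14W)$, and so of
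\begin{equation}\label{eq:mu}
\mu_t(v)=4d+4te-(3+t)W=(1-t)(4d-3W)+4t\big(d-(W-e)\big).
\end{equation}
With this sign, the numerical criterion \cite[Theorem 2.1]{MFK94} says that for $t>0$ a pair is $t$-semistable (resp.\ $t$-stable) if and only if $\mu_t(v)\leq0$ (resp.\ $\mu_t(v)<0$) for all $v$. The criterion for semistability also holds at $t=0$.

The terms of least weight in $F$ and $\ell$ form the \emph{initial pair}, which lies in the closure of the orbit of $(F,\ell)$. If $\mu_t(v)=0$, every invariant of bidegree $(m,mt)$ takes the same value on the two pairs. So if $(F,\ell)$ is $t$-semistable and $\mu_t(v)=0$, both pairs are strictly $t$-semistable. In this situation we say that $(F,\ell)$ \emph{$t$-degenerates} to the initial pair, or to any pair projectively equivalent to it.

Let $V_p$ be the space of linear forms vanishing at $p$. A basis is \emph{adapted} to a flag in $V_p$ if each subspace in the flag is spanned by part of the basis.

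\begin{lemma}\label{lem:flag}
Let $v$ be a weight centred at $p$. Given a flag in $V_p$, the coordinates $x,y,z$ defining $v$ can be chosen adapted to it, without changing $W$ or the function $v$.
\end{lemma}
\begin{proof}
The values of $v$ filter $V_p$, and any two filtrations of a vector space have a common adapted basis. Give each member of this basis its $v$-value as its weight. These are the numbers $a,b,c$ in some order. The coordinate change and its inverse both replace each coordinate by a combination of coordinates of at least the same weight. Hence neither lowers the weight of a form.
\end{proof}

\section{Preliminaries in singularity theory}\label{sec:sing}

In this section $S$ is normal and not a cone. Thus $F$ is irreducible and the singular points of $S$ are isolated double points.

We name these points using the following facts \cite[Part II]{AGV85}. Suppose that, for positive weights $a,b,c$, a germ has no terms of weight less than $1$ and its part of weight $1$ has an isolated critical point. Then its Milnor number is $(\frac1a-1)(\frac1b-1)(\frac1c-1)$. A germ of corank one and Milnor number $k$ is $\bA_k$. A germ of corank two is $\bD_4$ or $\bD_5$ if its Milnor number is $4$ or $5$, and it is $\bE_6$ if that number is $6$ and its cubic part restricts to a cube on the kernel of its quadratic part.

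\begin{lemma}\label{lem:normal}
Let $p\in S$ be a singular point that is not $\bA_1$, and fix $u\notin V_p$. Then $p$ is $\bA_2$ or has a type $T$ from Table \ref{tab:models}. Put $v_{\bA_2}=(\frac12,\frac12,\frac13)$. There is a canonical flag in $V_p$ such that, in any adapted coordinates suitably ordered and rescaled, $f$ is the sum of terms of $v_T$-weight greater than $1$ and of the following principal part:
\begin{align*}
\bA_2&\colon\ q(x,y)+z^3, & \bA_4&\colon\ xy+xz^2+y^2z, & \bD_5&\colon\ x^2+xz^2+y^2z,\\
\bA_3&\colon\ q(x,y)+xz^2, & \bA_5&\colon\ xy+xz^2+y^3, & \bE_6&\colon\ x^2+xz^2+y^3,\\
\bD_4&\colon\ x^2+h(y,z).
\end{align*}
Here $q$ is a non-degenerate quadratic form, containing $y^2$ in the case $\bA_3$, and $h$ is a cubic form with distinct roots.
\end{lemma}
\begin{proof}
Write $f=q+g$ with $q$ quadratic and $g$ cubic. The kernel $K$ of $q$ is a line or a plane. If $K=\{x=y=0\}$ and $g|_K\neq0$, we get the form listed as $\bA_2$, with flag $\langle x,y\rangle$. If $K=\{x=0\}$, then $g|_K\neq0$ by irreducibility. When its roots are distinct we get the form listed as $\bD_4$, with flag $\langle x\rangle$.

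In the remaining cases, let $L=\{x=y=0\}$ be the line $K$, or the line in the plane $K$ given by the multiple root of $g|_K$. Then
$$f=q(x,y)+l(x,y)z^2+g_2(x,y)z+g_3(x,y),$$
with $l,g_2,g_3$ of degrees $1,2,3$. As $S$ is not singular along $L$, we have $l\neq0$, and we take $x=l$. The flag is $\langle x\rangle\subset\langle x,y\rangle$, and $f$ has this shape in all adapted coordinates. If $K$ is a plane, then $l|_K=0$ because the root is multiple, so $q$ is a multiple of $x^2$.

Consequently, if $y^2$ occurs in $q$, then $q$ has rank two and we get the form $\bA_3$. Otherwise $q$ contains $xy$ or, failing that, $x^2$. Since $x\nmid f$, the polynomial $f$ then also contains $y^2z$ or, failing that, $y^3$. These two alternatives give the other four forms.

In each case the remaining monomials have $v_T$-weight greater than $1$, and the principal part has no critical point except the origin. The facts recalled above show that the labels are the analytic types.
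\end{proof}

For $T\neq\bA_2$, a linear change of coordinates takes the principal part to $F_T(x,y,z,1)$. For $\bA_3$ one completes the square in $y$, and for $\bD_4$ one moves the three roots of $h$.

\begin{remark}\label{rem:triple}
Suppose that a plane cuts $S$ in a triple line, say $F=xQ+y^3$. At a zero of $Q$ on the line $x=y=0$, the surface is singular and its quadratic part is divisible by $x$. So the line contains a singular point of $S$ that is not $\bA_1$.
\end{remark}

The next lemma bounds the first term of \eqref{eq:mu}. Put $w_p=w(T)$ if $p$ is a singular point of type $T$, and $w_p=\frac43$ if $p$ is a smooth point of $S$.

\begin{lemma}\label{lem:surface}
If $v$ is centred at $p\in S$ and $d=1$, then $W\geq w_p$. If $p$ is smooth and $W=\frac43$, then in suitable coordinates $(a,b,c)=(1,\frac13,0)$ and $F=xQ+y^3$.
\end{lemma}
\begin{proof}
Every monomial of $f$ has weight at least $1$. If $p$ is smooth, Lemma \ref{lem:flag} lets us assume that $x=0$ is the tangent plane, so $a\geq1$. The polynomial $f(0,y,z)$ is non-zero of degree at most $3$, so $\max(b,c)\geq\frac13$. This gives the inequality and the case of equality.

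If the quadratic part of $f$ is a non-degenerate form in $k$ of the coordinates, a non-zero term of its determinant shows that their weights add up to at least $k/2$. This settles $\bA_1$. For the other types, choose coordinates adapted to the flag of Lemma \ref{lem:normal}. Each expression in parentheses below is then at least $1$:
\begin{align*}
\bA_2&\colon\ W=(a+b)+\tfrac13(3c)\geq\tfrac43,\\
\bA_3&\colon\ W=\tfrac12(a+b)+\tfrac12(a+2c)+\tfrac14(2b)\geq\tfrac54,\\
\bA_4&\colon\ W=\tfrac35(a+b)+\tfrac25(a+2c)+\tfrac15(2b+c)\geq\tfrac65,\\
\bA_5&\colon\ W=\tfrac12(a+b)+\tfrac12(a+2c)+\tfrac16(3b)\geq\tfrac76,\\
\bD_5&\colon\ W=\tfrac38(2a)+\tfrac14(a+2c)+\tfrac12(2b+c)\geq\tfrac98,\\
\bE_6&\colon\ W=\tfrac14(2a)+\tfrac12(a+2c)+\tfrac13(3b)\geq\tfrac{13}{12}.
\end{align*}
For $\bD_4$ we may assume $b\geq c$. As $y^2\nmid h$, we have $b+2c\geq1$, and so $W\geq\frac12(2a)+\frac23(b+2c)\geq\frac76$.
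\end{proof}

The second term of \eqref{eq:mu} is bounded using the curve. For $p\in D$, let $\gamma_p$ be $1$ at a smooth point or a node, $\frac56$ at a cusp, $\frac34$ at a tacnode, $\frac23$ at an ordinary triple point, and $\frac1m$ on a line of multiplicity $m\geq2$. These are the log canonical thresholds, and they cover all points of plane cubics.

\begin{lemma}\label{lem:curve}
If $v$ is centred at $p\in D$ and $d=1$, then $W-e\geq\gamma_p$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:flag} we may take $\ell=x$. Then $W-e=b+c$, and $D$ has local equation $g=f(0,y,z)$. We may assume $b\geq c$ and $b+c<1$, so that $g$ is a combination of $y^2$ and cubic monomials.

Suppose $y^2\mid g$. Either $g$ is a multiple of $y^3$ and $b\geq\frac13=\gamma_p$, or $g$ contains $y^2$ or $y^2z$ and $b+c\geq\frac12(2b+c)\geq\frac12=\gamma_p$.

Otherwise $g$ contains $yz^2$ or $z^3$, so $b+2c\geq1$. If $y^2$ is absent, then $p$ is a triple point and $b+c\geq\frac23(b+2c)\geq\frac23\geq\gamma_p$. If $y^2$ and $z^3$ both occur, then $p$ is a cusp and $b+c\geq\frac12+\frac13$. If $y^2$ occurs and $z^3$ does not, then $p$ is a tacnode and $b+c=\frac14(2b)+\frac12(b+2c)\geq\frac34$.
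\end{proof}

\section{Geometric characterization of the critical pairs}\label{sec:pairs}

We first express $\beta$ through $\gamma_p$, and then examine the seven pairs of Section \ref{sec:class}.

\begin{lemma}\label{lem:beta}
Let $(S,D)$ be admissible and let $p\in D$ have $\gamma=\gamma_p<1$. Then either $S$ is smooth at $p$ and $\beta=\frac{3\gamma-1}{3-\gamma}$, or $p$ is an $\bA_1$ point and $\beta=\frac1{9-8\gamma}$.
\end{lemma}
\begin{proof}
By admissibility, $S$ is smooth or $\bA_1$ at $p$. By admissibility and Remark \ref{rem:triple}, $D$ is not a triple line. If $S$ is smooth at $p$, the values $\gamma=\frac12,\frac23,\frac34,\frac56$ correspond to the types $\bA_3^\vee,\bD_4^\vee,\bD_5^\vee,\bE_6^\vee$, and the first formula gives $\frac15,\frac37,\frac59,\frac9{13}$. At an $\bA_1$ point, every plane section has multiplicity two. This leaves $\gamma=\frac12,\frac34,\frac56$, of types $\bA_3^\vee,\bA_4^\vee,\bA_5^\vee$, and the second formula gives $\frac15,\frac13,\frac37$.
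\end{proof}

\begin{lemma}\label{lem:models}
The pair $P_0$ is admissible with $\alpha=0$ and $\beta=1$. The pair $P_T$ has the singularities in Table \ref{tab:models} and is admissible with $\alpha=\beta=\Wall(T)$. It is the only $\CC^*$-invariant pair whose surface is normal and has a point $p\notin D$ of type $T$.
\end{lemma}
\begin{proof}
The singular points of $uxy+z^3=0$ are $\bA_2$ points at the three nodes of the triangle $z=uxy=0$. This proves the claim for $P_0$.

In the chart $u=1$, the surface $F_T=0$ is singular only at the origin, which has type $T$. Any other singular point is a singular point of the divisor. For $T\neq\bA_3$ the only candidate is $(1:0:0:0)$. There the equation starts with $uy+z^2$ for $\bA_4,\bA_5$, and with $u$ for $\bD_4,\bD_5,\bE_6$. For $\bA_3$, the singular points on the double line $u=z=0$ are the $\bA_1$ points $(1:\pm i:0:0)$. The curves $xz^2$, $z(xz+y^2)$, $xz^2+y^3$ and $y^3+z^3$ are the normal forms of a double line with a line, a tacnodal cubic, a cuspidal cubic and three concurrent lines. Thus the divisor of $P_T$ is of type $T^\vee$.

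The weights $v_T$ give a $\CC^*$-action on $P_T$. Conversely, a non-trivial action on a pair as in the statement fixes $p$ and preserves $H$. It is therefore linear in the chart $u=\ell=1$, and it preserves the flag of Lemma \ref{lem:normal}. In adapted eigencoordinates, all monomials of $f$ have the same weight for the action. The exponents in the principal part span $\mathbb Q^3$, so the weights of the action are proportional to $v_T$. Hence $f$ equals its principal part.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

Two lemmas give the necessary conditions for semistability, together with all the degenerations that we need.

\begin{lemma}\label{lem:bad}
If $S$ is not normal or is a cone, then $(S,D)$ is $t$-unstable for $0\leq t<1$.
\end{lemma}
\begin{proof}
If $F$ is reducible, then $S$ contains a plane. If $F$ is irreducible and $S$ is singular along a curve, then that curve is a line, because a general plane section is an irreducible cubic and has at most one singular point. A cone has a triple point. So for some $k\in\{1,2,3\}$, the form $F$ vanishes to order at least $k$ along a linear space of codimension $k$. Give weight $1$ to $k$ coordinates defining this space and weight $0$ to the others. Then $\mu_t\geq4k-(3+t)k>0$.
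\end{proof}

\begin{lemma}\label{lem:deg}
Let $t\in(0,1)$, let $(S,D)$ be $t$-semistable, and let $T$ be a type from Table \ref{tab:models}.
\begin{enumerate}[(i)]
\item If $p\in D$ is a singular point of $S$ that is not $\bA_1$, then $p$ is an $\bA_2$ point and a node of $D$, and the pair $t$-degenerates to $P_0$.
\item If $S$ has a point of type $T$, then $t\geq\Wall(T)$.
\item If $D$ is of type $T^\vee$, then $t\leq\Wall(T)$.
\end{enumerate}
If equality holds in (ii) or (iii), then the pair $t$-degenerates to $P_T$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bad}, $S$ is normal and not a cone, and the same holds for the surface of any $t$-degeneration.

(i) Choose coordinates at $p$ in which the quadratic part of $f$ is $q(x,y)$, and take the weights $(\frac12,\frac12,\frac13)$. Then $d=1$, $e\geq\frac13$ and $\mu_t=4t(e-\frac13)$. Semistability forces $e=\frac13$, so $\ell$ involves $z$ and the pair $t$-degenerates to $(uq+\kappa z^3,z)$ for some $\kappa\in\CC$. This surface is normal, so $\kappa\neq0$ and $q$ has rank two. Therefore the initial pair is equivalent to $P_0$, and $p$ is an $\bA_2$ point. As $x,y$ are local coordinates on $H$, the curve $D$ has a node at $p$.

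(ii) By (i), the point is not on $D$. Take $u=\ell$, coordinates as in Lemma \ref{lem:normal}, and the weights $v_T$. Then $d=1$, $e=0$ and
$$\mu_t=4-(3+t)w(T)=w(T)\big(\Wall(T)-t\big).$$
The initial pair is equivalent to $P_T$.

(iii) We use the inverse action. Putting the plane cubic $D$ in normal form, we may write
$$\ell=u,\qquad F=F_T(x,y,z,0)+uQ(x,y,z,u).$$
Let $v_T=(a,b,c)$. We claim that all monomials of $Q$ have $v_T$-weight at most $1$. This is clear if $a=\frac12$. If $T$ is $\bA_4$ or $\bA_5$, the only quadratic monomial of weight greater than $1$ is $x^2$, and it is absent because $S$ is singular at $(1:0:0:0)$.

Now give $x,y,z,u$ the weights $0,\,a-b,\,a-c,\,a$. A cubic monomial of $v_T$-weight $m$ acquires weight $3a-m$. So $d=3a-1$, $e=a$, $W=4a-w(T)$, and
$$\mu_t=(3+t)w(T)-4=w(T)\big(t-\Wall(T)\big).$$
This proves the inequality. In case of equality, the pair $t$-degenerates to $(F_T(x,y,z,0)+uq,\,u)$, where $q$ is the part of $Q$ of $v_T$-weight $1$. The new surface is not a cone, so $q\neq0$. For $\bA_4,\bA_5$ the form $q$ is a multiple of $xy$, and for $\bD_4,\bD_5,\bE_6$ it is a multiple of $x^2$. In these cases we obtain $P_T$.

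For $\bA_3$ the new surface is $uq(x,y)+xz^2=0$. It is irreducible, so $x\nmid q$. If $q$ were a square, the point $u=z=q=0$ would be a singular point of corank two on the divisor, contradicting (i). Completing the square in $y$ and rescaling gives $P_{\bA_3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Lemmas \ref{lem:bad}, \ref{lem:normal} and \ref{lem:deg}, a $t$-semistable pair is admissible and satisfies $\alpha\leq t\leq\beta$. By Lemma \ref{lem:deg}, it is not $t$-stable if $D$ contains an $\bA_2$ point or if $t\in\{\alpha,\beta\}$.

Conversely, let $(S,D)$ be admissible with $\alpha\leq t\leq\beta$, and let $v$ be a weight centred at $p$. We show that $\mu_t(v)\leq0$, with strict inequality under the hypotheses of (ii). If $d=0$, then $e\leq W$ gives $\mu_t(v)\leq3(t-1)W<0$. Otherwise $p\in S$, and we rescale $v$ so that $d=1$.

\emph{Case 1: $p\notin D$.} Here $e=0$. Lemma \ref{lem:surface} gives
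$$\mu_t(v)\leq4-(3+t)w_p\leq w_p(\alpha-t).$$

\emph{Case 2: $p\in D$ and $\gamma=\gamma_p<1$.} By \eqref{eq:mu} and Lemma \ref{lem:curve},
$$\mu_t(v)\leq(1-t)(4-3W)+4t(1-\gamma).$$
We apply Lemma \ref{lem:beta}. If $S$ is smooth at $p$, then $H$ is its tangent plane, so the monomials of $\ell$ occur in $f$. Thus $e\geq1$ and $W\geq1+\gamma$, which gives
$$\mu_t(v)\leq(3-\gamma)t-(3\gamma-1)=(3-\gamma)(t-\beta).$$
If $p$ is an $\bA_1$ point, then $W\geq\frac32$ by Lemma \ref{lem:surface}, which gives
$$\mu_t(v)\leq\tfrac12\big((9-8\gamma)t-1\big)=\tfrac12(9-8\gamma)(t-\beta).$$

\emph{Case 3: $p\in D$ and $\gamma_p=1$.} The surface is smooth, $\bA_1$ or $\bA_2$ at $p$. Lemmas \ref{lem:surface} and \ref{lem:curve} give $W\geq\frac43$ and $W-e\geq1$, so both terms of \eqref{eq:mu} are non-positive. Suppose $\mu_t(v)=0$. Then $W=\frac43$ and $e=\frac13$, so $p$ is an $\bA_2$ point or a smooth point. If it is smooth, take the coordinates of the equality case of Lemma \ref{lem:surface}. Since $e>0$, we have $\ell\in\langle x,y\rangle$, so $D$ contains the line of Remark \ref{rem:triple}. Either way $D$ contains a singular point of $S$ that is not $\bA_1$, which the hypotheses of (ii) exclude.
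\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By Lemma \ref{lem:models} and Theorem \ref{thm:stable}, the listed pairs are strictly $t$-semistable. Any strictly $t$-semistable pair has an $\bA_2$ point on $D$ or satisfies $t\in\{\alpha,\beta\}$, so it $t$-degenerates to a listed pair by Lemma \ref{lem:deg}. Hence every closed strictly semistable orbit is on the list.

The orbit closure of each listed pair contains a closed strictly semistable orbit. It therefore remains to see that no listed pair lies in the orbit closure of another. This follows from four closed $G$-invariant conditions:
\begin{itemize}
\item $D$ contains a singular point of $S$ that is not $\bA_1$: true for $P_0$, false for every $P_T$;
\item $D$ has a singular point that is not a node: true for every $P_T$, false for $P_0$;
\item $D$ contains a singular point of $S$: true for $P_{\bA_5}$, false for $P_{\bD_4}$;
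\item $D$ has a triple point: true for $P_{\bD_4}$, false for $P_{\bA_5}$.
\end{itemize}
The uniqueness assertion was proved in Lemma \ref{lem:models}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
\emph{The interior.} By Theorem \ref{thm:stable}, the stable and semistable loci are constant between consecutive listed values, and pairs with $S$ and $D$ smooth are stable for all $t\in(0,1)$. Within $(0,1)$, the pair $P_T$ is semistable only at $\Wall(T)$, while its surface with a smooth plane section is semistable exactly for $t\geq\Wall(T)$. So the five interior walls and the six chambers have eleven different semistable loci.

\emph{The ends.} Take $\ell=x$ and the weights $(1,0,0)$. Then $\mu_t\geq3(t-1)$, so no pair is semistable for $t>1$ or stable for $t=1$. For $t<0$ there are no non-constant invariants.

The invariants of bidegree $(m,0)$ are those of $F$, so $\overline{M(0)}$ is the four-dimensional quotient of cubic surfaces. The fibres over it have dimension at least $18>\dim G$, so no pair is $0$-stable. The pair $P_0$ is $0$-semistable because $\mu_t$ is continuous in $t$.

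The weights $(1,0,0)$ also show that an invariant of bidegree $(m,m)$ has the same value on $(F,x)$ and $(F|_{x=0},x)$. It is thus determined by an $\SL(3,\CC)$-invariant of $D$. Conversely, $\ell$ induces a volume form on $\ker\ell$, so an invariant of degree $m$ of ternary cubics, evaluated on $F|_{\ker\ell}$, is an invariant of bidegree $(m,m)$. Hence $\overline{M(1)}$ is the one-dimensional quotient of plane cubics. In particular, a cone over a smooth cubic, with a plane missing its $\widetilde\bE_6$ vertex, is $1$-semistable. It is unstable for $t<1$ by Lemma \ref{lem:bad}.

\emph{The quotients are distinct as abstract varieties.} For $t\in(0,1)$ the variety $\overline{M(t)}$ is normal of dimension $7$. It suffices to show that for $t,t'\in(0,1)$, an isomorphism $\phi\colon\overline{M(t)}\to\overline{M(t')}$ forces the two semistable loci to agree.

Let $U\subset\mathcal H$ be the open set where $S$ has at worst $\bA_1$ points and $D$ is a curve with at worst nodes. Its complement has codimension at least two, because the discriminants of cubic surfaces and of plane cubics are irreducible and their general members have only ordinary double points. All pairs in $U$ are stable throughout $(0,1)$, and $\overline{M(t)}\setminus M(t)$ is finite. So $U/G$ is an open subset of both quotients with complement of codimension at least two, and both have class group $\Lambda=\mathrm{Cl}(U/G)$.

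A Weil divisor $B$ on $U/G$ pulls back to the divisor of a ratio $R$ of bihomogeneous forms, which is invariant because $G$ has no non-trivial characters. The bidegree of $R$ embeds $\Lambda$ in $\mathbb Z^2$, and multiplication by $R$ identifies the sections of $B$ with the invariants of that bidegree. Conversely, a multiple of any invariant divisor on $U$ descends. By the description of the ends, the effective cone is spanned by $(1,0)$ and $(1,1)$, and these rays have Iitaka dimensions $4$ and $1$. Therefore the automorphism $\phi^*$ of the lattice $\Lambda$ preserves each of the two rays, and so is the identity.

For suitable $m>0$ the class $(m,mt')$ is very ample on $\overline{M(t')}$, hence also on $\overline{M(t)}$. Given a $t$-semistable pair, choose an effective divisor in this class missing its image in $\overline{M(t)}$. The corresponding invariant does not vanish on the pair, which is thus $t'$-semistable. Exchanging $t$ and $t'$ completes the proof.
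\end{proof}

\begin{thebibliography}{GMGS18}

\bibitem[AGV85]{AGV85}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, Boston, 1985.

\bibitem[BW79]{BW79}
J.~W. Bruce and C.~T.~C. Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. (2) \textbf{19} (1979), 245--256.

\bibitem[CDM24]{CDM24}
Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a}, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289.

\bibitem[GMG18]{GMG18}
P.~Gallardo and J.~Martinez-Garcia, \emph{Variations of geometric invariant quotients for pairs, a computational approach}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2395--2408.

\bibitem[GMG19]{GMG19}
P.~Gallardo and J.~Martinez-Garcia, \emph{Moduli of cubic surfaces and their anticanonical divisors}, Rev. Mat. Complut. \textbf{32} (2019), 853--873; arXiv:1607.03697.

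\bibitem[GMGS18]{GMGS18}
P.~Gallardo, J.~Martinez-Garcia and C.~Spotti, \emph{Applications of the moduli continuity method to log K-stable pairs}, arXiv:1811.00088.

\bibitem[Hac04]{Hac04}
P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. \textbf{124} (2004), 213--257.

\bibitem[Hil93]{Hil93}
D.~Hilbert, \emph{\"Uber die vollen Invariantensysteme}, Math. Ann. \textbf{42} (1893), 313--373.

\bibitem[HK00]{HK00}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[KL04]{KL04}
H.~Kim and Y.~Lee, \emph{Log canonical thresholds of semistable plane curves}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 273--280.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math., vol.~62, Part 1, Amer. Math. Soc., 1997, pp.~221--287.

\bibitem[Laz09]{Laz09}
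R.~Laza, \emph{Deformations of singularities and variation of GIT quotients}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2109--2161.

\bibitem[MFK94]{MFK94}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third ed., Springer, Berlin, 1994.

\bibitem[MPZ24]{MPZ24}
J.~Martinez-Garcia, T.~S. Papazachariou and J.~Zhao, \emph{K-moduli of log del Pezzo pairs and variations of GIT}, arXiv:2406.20008.

\bibitem[Par25]{Par25}
S.~G. Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\end{thebibliography}

\end{document}
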